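\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title{Maximum frequency of sustained vortex dipole shedding in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the Gross-Pitaevskii equation a limit on the rate at which an obstacle moving with velocity $v$ can feed vortex dipoles into a mirror-symmetric far wake. The net vortex flux $f$ obeys $hf\le\frac12mv^2(1+v^2/4c_s^2)$, where $c_s$ is the speed of sound. This holds for any height, size, and symmetric shape of the obstacle, whether the wake is regular or chaotic. For periodic shedding into a symmetric street, the number of dipoles per unit time obeys $f_v<mv^2/2h$. We prove that the equation has vortex streets that come arbitrarily close to this value at every $v$. The linear law $f_v=a(v-v_c)$ measured with sodium exceeds the limit by a factor of two, so it cannot describe a sustained symmetric wake.
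\end{abstract}

\maketitle

\section{Introduction}

Vortex emission is the main way in which a large subsonic obstacle loses energy to a superfluid~\cite{frisch,winiecki}. In oblate Bose-Einstein condensates (BECs), the process can be followed one vortex dipole at a time~\cite{neely}. Kwon, Seo, and Shin found that a penetrable laser beam emits dipoles at regular intervals, with a frequency $f_v=a(v-v_c)$ above a critical velocity $v_c$~\cite{kwon}. Lim \textit{et al.} measured how $a$ and $v_c$ depend on the beam~\cite{lim}. Recent simulations find a nearly linear law in the dipole regime and organize the wakes by a superfluid Reynolds number~\cite{jkwon}. For hard obstacles, numerical work shows a square-root onset very close to $v_c$~\cite{huepe,geracitano}. These laws have fitted coefficients, and they leave open how large the frequency can be.

Here we answer this question for wakes that are mirror symmetric about the path of the obstacle. Our main result is that the net flux $f$ of vortices through one half of the far wake satisfies
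\begin{equation}
hf\le\frac{mv^2}{2}\left(1+\frac{v^2}{4c_s^2}\right),
\label{main1}
\end{equation}
where $m$ is the atomic mass and $c_s$ the speed of sound. If the dipoles form a periodic street that follows the obstacle with speed $U$, we obtain the stronger bound
\begin{equation}
hf_v<2mU(v-U)\le\frac{mv^2}{2}.
\label{main2}
\end{equation}
We also prove that there are exact streets approaching equality. The results hold for the full Gross-Pitaevskii (GP) equation, with no expansion in the Mach number or the core size.

The combination $v^2/2$ has a long history in incompressible flow. It is the rate at which a free shear layer transports circulation, and Heisenberg used it to estimate the dimensions of the K\'arm\'an street~\cite{heisenberg}. For a symmetric street of point vortices, Eq.~(\ref{main2}) follows from the classical formula for the street velocity~\cite{lamb}. For Euler flow in a half plane, the vorticity flux is tied to the squared velocity on the boundary~\cite{iftimie}, and this is the closest antecedent of our argument. In a superfluid, the Josephson-Anderson relation identifies $hf$ with a drop in chemical potential~\cite{anderson,eyink}, but it does not limit that drop. We know of no earlier bound on the shedding frequency for the GP equation.

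The classical arguments do not apply directly to a condensate, where the flow in the obstacle is supersonic and sound is emitted. We avoid describing this region by using a balance law downstream of it. Compressibility and quantum pressure then combine into squares whose signs are known.

Section~II defines the model and the vortex flux. Section~III derives the bounds and compares them with the measurements. Section~IV constructs the streets that show Eq.~(\ref{main2}) to be optimal, and Sec.~V concludes.

\section{Model}

We consider a two-dimensional condensate at rest at infinity, with density $n_0$ and chemical potential $\mu$. In units $\hbar=m=\mu=n_0=1$, so that $c_s=1$ and $h=2\pi$,
\begin{equation}
i\psi_t=-\tfrac12\nabla^2\psi+\left[n-1+V(x-vt,y)\right]\psi .
\label{gp}
\end{equation}
Here $v>0$, $n=|\psi|^2$, and $\psi_t,\psi_x,\psi_y$ are partial derivatives. The obstacle potential $V$ is real and smooth, and it decays with its derivatives faster than any power. Gaussian beams of every height and width are included. We consider smooth solutions and write
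\begin{equation}
\bm j=\im(\psi^*\nabla\psi),\qquad e=\tfrac12|\nabla\psi|^2+\tfrac12(n-1)^2
\end{equation}
for the current and the energy density.

A state is \emph{symmetric} if $\psi$ is even in $y$. Then $\psi_y=0$ on the axis $y=0$. If $V$ is even in $y$, a symmetric initial state stays symmetric.

We use the superfluid vorticity
\begin{equation}
\omega=\partial_xj_y-\partial_yj_x=2\,\im(\psi_x^*\psi_y),
\end{equation}
which is the standard measure of vortex content in both analysis~\cite{jerrard} and simulations~\cite{jkwon}. It is smooth even when pairs are created or annihilated. It obeys $\partial_t\omega+\nabla\cdot\bm J=0$ identically, with
\begin{equation}
J_x=-2\,\im(\psi_t^*\psi_y),\qquad J_y=2\,\im(\psi_t^*\psi_x).
\end{equation}
An isolated vortex has $\int\omega\,d^2r=\pm2\pi$. For one member of a dipole of size $d\gg1$, the relative correction is of order $d^{-2}$. In Sec.~III\,C we count vortices by their winding number instead, so no such correction arises there.

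A dipole moving toward $+x$ has its positive vortex at $y>0$. The vorticity current directed away from the obstacle, in the frame of the obstacle, is $v\omega-J_x$. We average it over the square window
\[
Q_\ell=\{-3\ell\le x-vt\le-\ell,\ \ 0\le y\le2\ell\}
\]
and define
\begin{equation}
f_\ell(t)=\frac1{2\pi}\int_{Q_\ell}\rho\,\lambda\,(v\omega-J_x)\,d^2r .
\label{fdef}
\end{equation}
The weight $\rho=(\ell-|x-vt+2\ell|)/\ell^2$ has unit integral over $x$. The cutoff $\lambda(y)$ equals 1 for $y\le\ell$ and falls linearly to 0 at $y=2\ell$.

Thus $f_\ell$ is the net number of vortices per unit time that pass a cross section of the upper half of the wake, about $2\ell$ behind the obstacle. It measures the shedding frequency when all emitted dipoles get that far. The flux $f$ in Eq.~(\ref{main1}) is the limit superior of $f_\ell$ for large $\ell$, taken as specified below.

\section{Maximum shedding frequency}

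\subsection{General wake}

Inserting Eq.~(\ref{gp}) into the definition of $J_x$ gives
\begin{align*}
J_x&=\re(\psi_y\nabla^2\psi^*)-(n-1+V)\,\partial_yn\\
&=\partial_x\re(\psi_x^*\psi_y)-V\partial_yn\\
&\quad+\tfrac12\partial_y\left[|\psi_y|^2-|\psi_x|^2-(n-1)^2\right].
\end{align*}
This is a form of the known evolution identity for $\omega$~\cite{jerrard}. It follows that
\begin{equation}
v\omega-J_x=-\partial_yB+\partial_xG+V\partial_yn,
\label{local}
\end{equation}
where $G=vj_y-\re(\psi_x^*\psi_y)$ and
\begin{equation}
B=vj_x-\tfrac12|\psi_x|^2+\tfrac12|\psi_y|^2-\tfrac12(n-1)^2 .
\label{B}
\end{equation}
Since $|\psi_x-iv\psi|^2=|\psi_x|^2-2vj_x+v^2n$, we can also write
\begin{equation}
2B=v^2n-(n-1)^2-|\psi_x-iv\psi|^2+|\psi_y|^2 .
\label{B2}
\end{equation}

We substitute Eq.~(\ref{local}) into Eq.~(\ref{fdef}) and integrate by parts. The only boundary term is $\langle B\rangle_\ell$, where $\langle F\rangle_\ell=\int\rho\,F|_{y=0}\,dx$. Completing the square in $n$ gives the exact sum rule
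\begin{align}
2\pi f_\ell={}&\frac{v^2}{2}+\frac{v^4}{8}+\frac12\left\langle|\psi_y|^2\right\rangle_\ell+R_\ell\nonumber\\
&-\frac12\Big\langle|\psi_x-iv\psi|^2+\big(n-1-\tfrac{v^2}{2}\big)^2\Big\rangle_\ell ,
\label{sum}
\end{align}
with
\[
R_\ell=\int_{Q_\ell}\left(\rho\lambda'B-\rho'\lambda G+\rho\lambda V\partial_yn\right)d^2r .
\]

To bound $R_\ell$, let $\epsilon$ be the mean of $e$ over $Q_\ell$, and let $V_\ell$ be the maximum of $|V|$ there. From $|\psi|\le1+|n-1|$ we have $|\psi||\nabla\psi|\le\sqrt{2e}+e$, which bounds both $|\bm j|$ and $|\partial_yn|/2$. Both $|B|$ and $|G|$ are at most $v|\bm j|+e$. The weights satisfy $|\rho\lambda'|,|\rho'\lambda|\le\ell^{-2}$ and $\rho\lambda\le\ell^{-1}$, and the window has area $4\ell^2$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}
|R_\ell|\le8(v+\ell V_\ell)\left(\sqrt{2\epsilon}+\epsilon\right)+8\epsilon .
\label{rem}
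\end{equation}

In a symmetric state, the term with $\psi_y$ in Eq.~(\ref{sum}) vanishes. Hence \emph{every symmetric solution satisfies, at every time and for every $\ell$,}
\begin{equation}
2\pi f_\ell\le\frac{v^2}{2}+\frac{v^4}{8}+|R_\ell| .
\label{bound}
\end{equation}
This proves Eq.~(\ref{main1}) along any sequence of growing windows with $\epsilon\to0$. A steady wake with bounded energy per unit length has $\epsilon=O(1/\ell)$. If $\langle n\rangle_\ell\le1$, Eq.~(\ref{B2}) shows that the term $v^4/8$ can be dropped.

The sum rule also explains the bound. The flux is largest when the fluid on the axis moves with the obstacle, $\psi_x=iv\psi$. Packing the vortices more densely makes them follow the obstacle more closely, so fewer are left behind per unit time. An asymmetric far wake can exceed the bound only by its transverse kinetic energy on the axis, $\langle|\psi_y|^2\rangle_\ell/2$.

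The argument extends to a condensate of finite thickness in a trap $V_z(z)$. Restoring $\mu$ and the coupling $g$, let
\[
F_\mu[\phi]=\int\left[\tfrac12|\phi_z|^2+(V_z-\mu)|\phi|^2+\tfrac g2|\phi|^4\right]dz .
\]
Then $p(\mu)=-\min F_\mu$ is the two-dimensional pressure, and $n_c=p'(\mu)$ is the column density. We integrate $\omega$ and $\bm J$ over $z$, so that each vortex contributes $2\pi n_c$. The new term in $J_x$ is $\re(\psi_y\psi_{zz}^*)=\partial_z\re(\psi_y\psi_z^*)-\partial_y|\psi_z|^2/2$. As a result, $(n-1)^2/2$ is replaced by $F_\mu[\psi]+p(\mu)$ in both $B$ and $e$. The first two terms of Eq.~(\ref{B2}) become $-2F_{\mu+v^2/2}[\psi]-2p(\mu)$. Therefore
\begin{equation}
n_c\,hf\le p(\mu+\tfrac12mv^2)-p(\mu).
\label{pitot}
\end{equation}
The remainder still vanishes with $\epsilon$, because $\int n\,dz\le e+p(\mu+1)-p(\mu)$ controls the current as before. The right side of Eq.~(\ref{pitot}) is the excess pressure at a stagnation point. Since $mc_s^2=p'/p''$, it agrees with Eq.~(\ref{main1}) through order $v^4$.

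\subsection{Wake grown from a finite-energy state}

The condition $\epsilon\to0$ need not be assumed. We now show that, for any smooth initial state of finite energy,
\begin{equation}
E(t)=\int e\,d^2r\le Ct^{8/5}\qquad(t\ge1).
\label{growth}
\end{equation}
In this subsection, $C$ denotes constants that depend only on $V$, $v$, and $E(0)$.

Fix $T\ge1$ and put $M=1+\max_{t\le T}E(t)$. Measure $\bm r$ from the obstacle, write $s=\sqrt{1+r^2}$, and let
\[
I=\int_0^T\!dt\int\frac{(n-1)^2}{s}\,d^2r .
\]
The quantity $E+\int V(n-1)\,d^2r$ changes at the rate $-v\int(n-1)\partial_xV\,d^2r$. The Cauchy-Schwarz inequality gives $M\le C(1+\sqrt M+\sqrt{TI})$, and hence
\begin{equation}
M^2\le C(1+TI).
\label{MI}
\end{equation}

We estimate $I$ by the method of Morawetz~\cite{morawetz}. Let $\Lambda=M^{1/4}$ and $\bm Z=\chi(r/\Lambda)\,\bm r/s$. The smooth cutoff $\chi$ decreases from 1 to 0 as its argument goes from 1 to 2. Momentum balance gives
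\begin{align}
\frac{d}{dt}\!\int\!\bm j\cdot\bm Z={}&\int\!\Big[\partial_aZ_b\,\re(\partial_a\psi^*\partial_b\psi)+\tfrac12(n-1)^2\nabla\!\cdot\!\bm Z\Big]\nonumber\\
&+\int(n-1)\big(1-\tfrac14\nabla^2\big)\nabla\!\cdot\!\bm Z\nonumber\\
&-\int\left[v\,\bm j\cdot\partial_x\bm Z+n\bm Z\cdot\nabla V\right],
\label{mor}
\end{align}
with sums over $a,b\in\{x,y\}$.

The matrix $\partial_a(r_b/s)$ is positive, and its trace is at least $1/s$. Derivatives of the cutoff are $O(1/\Lambda)$, and $(1-\chi)/s\le1/\Lambda$. The first line on the right of Eq.~(\ref{mor}) is therefore at least $\frac12\int(n-1)^2/s-CM/\Lambda$.

For the other two lines we use $|\bm j|\le C(e^{1/2}+e^{3/4})$, together with $\|\nabla\bm Z\|_{L^2}\le C\Lambda$, $\|\nabla\bm Z\|_{L^4}\le C$, and $\|\nabla^2\nabla\cdot\bm Z\|_{L^2}\le C$. By H\"older's inequality, these lines are at most $C(\Lambda M^{1/2}+M^{3/4})$ in modulus. Similarly, $|\int\bm j\cdot\bm Z|\le CM$.

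Integrating Eq.~(\ref{mor}) over time now gives $I\le C(M+TM^{3/4})$. With Eq.~(\ref{MI}), this yields $M^2\le C(1+TM+T^2M^{3/4})$, which implies Eq.~(\ref{growth}).

Choose $\ell=t^\alpha$ with $4/5<\alpha<1$. Then $\epsilon\le Ct^{8/5-2\alpha}$, so \emph{every symmetric solution of finite energy obeys}
\begin{equation}
2\pi f_\ell(t)\le\frac{v^2}{2}+\frac{v^4}{8}+O\!\left(t^{4/5-\alpha}\right).
\label{ivp}
\end{equation}
Since $\ell\ll t$, the window lies well inside a wake whose length grows in proportion to $t$. No assumption about the pattern or stability of the wake enters Eq.~(\ref{ivp}).

\subsection{Periodic street}

By a \emph{street} we mean a solution $\psi=\Psi(x-Ut,y)$ of Eq.~(\ref{gp}) with $V=0$ that has period $L=2\pi/K$ in $x$ and finite energy per period. We take $0\le U<v$, so that the street follows the obstacle and falls behind it.

Suppose that $\Psi$ is symmetric, has no zero on the axis, and winds $N\ge1$ times per period there. Finite energy forces the winding to vanish along a sequence $y\to\infty$. Thus $N$ is the net number of vortices in the upper half of a period. An obstacle that feeds this street must supply dipoles at the rate
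\begin{equation}
f_v=N(v-U)/L .
\label{count}
\end{equation}
We claim that \emph{if $N=1$, or if $n\ge U^2$ on the axis, then}
\begin{equation}
2U>NK .
\label{speed}
\end{equation}
Equations~(\ref{count}) and (\ref{speed}) give Eq.~(\ref{main2}). The case $N=1$ is the periodic dipole shedding of Ref.~\cite{kwon}. The second case allows several dipoles per period, or clusters.

Let $\langle\cdot\rangle$ be the mean over one period, and let $\|u\|^2=\langle|u|^2\rangle$. For a periodic function $u(x)=\sum_ku_ke^{ikKx}$, define
\begin{align}
2W(u)&=\left\langle|u'|^2-2U\,\im(u^*u')+(|u|^2-1)^2\right\rangle\nonumber\\
&=\sum_kkK(kK-2U)|u_k|^2+\big\||u|^2-1\big\|^2 .
\label{W}
\end{align}
The equation for the street is
\begin{equation}
\Psi_{yy}=-\Psi_{xx}+2iU\Psi_x+2(|\Psi|^2-1)\Psi ,
\label{street}
\end{equation}
and its right side is the gradient of $W$. It is Newton's equation in the potential $-W$, with $y$ as time. As usual for such equations~\cite{gui}, $\|\Psi_y\|^2/2-W$ is independent of $y$. Both terms are integrable over $y$, since $|\langle\im(u^*u')\rangle|\le\|u'\|^2/K$. The constant is therefore zero:
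\begin{equation}
\tfrac12\|\Psi_y\|^2=W(\Psi).
\label{first}
\end{equation}
In particular, $W(u)=0$ for the profile $u=\Psi(\cdot,0)$ on the axis.

First let $N=1$, and suppose that $2U\le K$. Every term in the second line of Eq.~(\ref{W}) is then nonnegative, so every term vanishes. Thus $|u|=1$, and $u$ contains at most the modes $k=0,1$. A combination of these two modes has constant modulus only if one is absent. The winding number leaves only $u=e^{i(Kx+\beta)}$, with $K=2U$.

Next let $n\ge U^2$ on the axis, and suppose that $2U\le NK$. Write $u=\sqrt n\,e^{i\theta}$ and $q=\theta'-2U$, so that $\langle q\rangle=NK-2U\ge0$. Expanding shows that
\begin{align*}
2W(u)={}&\left\langle[(\sqrt n)']^2+(1-n-Uq)^2+(n-U^2)q^2\right\rangle\\
&+2U\langle q\rangle .
\end{align*}
Again every term must vanish. For $U=0$ this gives $\theta'=0$, contrary to $N\ge1$. For $U>0$ it makes $n$ and $q$ constant with $\langle q\rangle=0$, so $q=0$ and $n=1$.

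In both cases $\Psi=e^{i(2Ux+\beta)}$ and $\Psi_y=0$ on the axis, with $U>0$. This plane wave itself solves Eq.~(\ref{street}). Solutions of this elliptic equation are real analytic and are determined by their Cauchy data on a line. Hence $\Psi$ equals the plane wave everywhere, which contradicts finite energy per period. This proves Eq.~(\ref{speed}).

As a check, two symmetric rows of point vortices a distance $d$ apart have $2U=K\coth(\pi d/L)$~\cite{lamb}, in agreement with Eq.~(\ref{speed}).

\subsection{Staggered and oblique rows}

Without symmetry we obtain a weaker bound, and it requires an extra hypothesis. In the frame of the obstacle, the time derivative is $D=\partial_t+v\partial_x$. The conserved energy has density $e+Vn-vj_x$ and current
\[
\bm S=-\re\left[(D\psi)^*(\nabla\psi-iv\hat{\bm x}\psi)\right].
\]

Consider a straight periodic row at an angle $\vartheta$ to the path, with one dipole and finite energy per period. Let $X$ run along it toward the obstacle and $Y$ across it. In this frame $\psi=\Psi(X+wt,Y)$. Here $w=v\cos\vartheta-U>0$, and $U$ is the laboratory velocity of the pattern along $X$. The power that the row carries away is
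\[
-\!\int\!\langle S_X\rangle\,dY=w\sum_kkK(kK-v\cos\vartheta)\!\int\!|\Psi_k|^2dY ,
\]
where $\Psi_k(Y)$ are the Fourier coefficients.

Our hypothesis is that this power is not positive. This is the usual Landau condition. The obstacle does no work in its own frame, and for $v<c_s$ outgoing sound carries positive energy. The condition therefore applies to a steady wake made of one row, or of two equivalent rows, when no energy comes in from infinity.

For $K>v\cos\vartheta$ the sum is strictly positive. Hence $K\le v\cos\vartheta$, and each row satisfies
\begin{equation}
L\ge\frac{h}{mv\cos\vartheta},\quad hf_{\rm row}\le mv\cos\vartheta\,(v\cos\vartheta-U),
\label{oblique}
\end{equation}
where $f_{\rm row}=w/L$. Successive dipoles in a row are at least one de Broglie wavelength $h/mv$ apart. For $U\ge0$, a row carries at most $mv^2/h$ dipoles per unit time.

\subsection{Comparison with measurements}

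The ratio of $a(v-v_c)$ to $mv^2/2h$ is largest at $v=2v_c$, where it equals $a/a_*$ with
\begin{equation}
a_*=2mv_c/h .
\end{equation}
A linear law that describes a symmetric street up to $v=2v_c$ must therefore have $a<a_*$.

For $^{23}$Na, $h/m=17.4~\mu$m$^2$/ms. Reference~\cite{kwon} reports $v_c=0.99(4)$~mm/s and $a=0.25(2)~\mu$m$^{-1}$ for a barrier height $V_0\approx0.74\mu$. This gives $a/a_*\approx2.2$. With $c_s=4.3$~mm/s, the fitted line crosses the bound~(\ref{main1}) at $v\approx1.14$~mm/s. At $v=1.52$~mm/s, a velocity used in that experiment, the fit gives about 130~Hz. Equations~(\ref{main1}) and (\ref{main2}) allow 69~Hz and 67~Hz.

This does not contradict the observations. They concern the first few dipoles, for which there is no far wake and $R_\ell$ need not be small. It does show that the measured rate cannot continue into a symmetric far wake. The emission must slow down, some dipoles must fail to reach the far wake, or the symmetry must be lost. Staggered patterns were indeed typical in Ref.~\cite{kwon}, and simulated wakes split into a V of two rows~\cite{sasaki,jkwon}. Symmetric rows are also dynamically unstable~\cite{nore}, so we do not claim that the bound causes these patterns. The bound would remain even if the instability were suppressed.

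For $^{87}$Rb, $h/m=4.59~\mu$m$^2$/ms. The fits of Ref.~\cite{lim} are $a=0.303\,(V_0/\mu)~\mu$m$^{-1}$ and $v_c=c_s[1-0.71(V_0/\mu)^{0.47}]$, with $c_s=1.65$~mm/s. They give $a/a_*\approx0.4$, $0.8$, and $1.1$ at $V_0/\mu=0.5$, $0.74$, and $0.89$. In these longer sweeps, strong penetrable obstacles have slopes close to $a_*$.

Lim \textit{et al.} noted that the scaled sodium slope is about twice theirs, and suggested the different thickness of the samples as a cause. Equation~(\ref{pitot}) shows that thickness affects the limit only through its Mach-number correction. It cannot make the sodium rate sustainable in a symmetric wake.

\section{Vortex streets near the maximum frequency}

We now prove the following statement. \emph{For every $K>0$ and every sufficiently small $\eta>0$, there is a symmetric street with period $2\pi/K$, speed $U=(K+\eta)/2$, and}
\begin{equation}
\Psi(x,0)=e^{i(Kx+\beta)}+O(\sqrt\eta)
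\label{axis}
\end{equation}
\emph{uniformly in $x$.} This street has $N=1$. With $K=v$, Eq.~(\ref{count}) gives $2\pi f_v=v(v-\eta)/2$. Hence $mv^2/2h$ is exactly the supremum of $f_v$ over the streets of Sec.~III\,C, at every Mach number.

Traveling GP waves are known in the plane~\cite{bgs} and with periodicity across the direction of motion~\cite{delaire}. Ours are periodic along the motion. In the mechanical picture of Eq.~(\ref{street}), a street is a bounce~\cite{coleman}: it leaves the uniform state, turns around near the plane wave, and returns. We adapt the prescribed-energy minimization of Alessio, Montecchiari, and co-workers~\cite{alessio}.

Below, $c$ and $C$ are positive constants that depend only on $K$. We write $H^1$ for the periodic functions with $\|u\|^2+\|u'\|^2<\infty$, and set $W=\infty$ outside $H^1$. Distances are measured with $\|\cdot\|$ unless stated otherwise.

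\textit{Shape of the potential.} Let $u_\perp=u-u_0-u_1e^{iKx}$. For $\eta\le K/2$, Eq.~(\ref{W}) gives
\begin{equation}
2W+\eta K|u_1|^2\ge\tfrac14\|u_\perp'\|^2+\big\||u|^2-1\big\|^2 .
\label{c1}
\end{equation}
It follows that $W\ge c\|u\|_{H^1}^2-C$. Moreover, $W+(1+U^2/2)\|u\|^2$ is convex. Hence $W$ is lower semicontinuous and its sublevel sets are compact.

The mean of $|u|^2$ is $\|u\|^2$. Its first Fourier coefficient differs from $u_1u_0^*$ by at most $2\|u\|\|u_\perp\|$. On the bounded set $W\le1$, Eq.~(\ref{c1}) therefore implies
\begin{align}
2W+\eta K|u_1|^2\ge c\big[&\|u_\perp\|_{H^1}^2+(\|u\|^2-1)^2\nonumber\\
&+|u_0|^2|u_1|^2\big].
\label{c2}
\end{align}

Take $\eta K\le c/8$. If $|u_0|\ge1/2$ and $W\le1$, Eq.~(\ref{c2}) gives $|u_1|^2\le CW$. Equation~(\ref{c1}) then yields
\begin{equation}
\|u'\|^2+\big\||u|^2-1\big\|^2\le CW\qquad(|u_0|\ge\tfrac12).
\label{c3}
\end{equation}
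For $W>1$ this inequality follows directly from Eq.~(\ref{c1}).

The set $W\le0$ thus has two parts. One is the circle $\Gamma$ of constants of unit modulus. The other is
\[
\Omega=\{u:\ W(u)\le0,\ |u_0|\le\tfrac12\}.
\]
This set is compact and contains $e^{iKx}$. On $\Omega$, Eq.~(\ref{c2}) gives $\|u_\perp\|_{H^1}+|\|u\|^2-1|\le C\sqrt\eta$. For small $\eta$ it follows that $|u_1|^2\ge1/2$, and then that $|u_0|\le C\sqrt\eta$. Every element of $\Omega$ therefore has the form~(\ref{axis}). By compactness, $W$ has a positive lower bound outside any neighborhood of $\Omega\cup\Gamma$.

\textit{Least-action path.} For a path $\gamma(y)$ of periodic functions, let
\[
\mathcal A[\gamma]=\int_{-\infty}^\infty\left[\tfrac12\|\partial_y\gamma\|^2+W_+(\gamma)\right]dy ,
\]
where $W_+=\max(W,0)$. A path of finite action is uniformly continuous, so at each end it approaches either $\Omega$ or $\Gamma$. Let $\mathcal A_0<\infty$ be the infimum over paths that go from $\Omega$ at $y=-\infty$ to $\Gamma$ at $y=+\infty$.

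Take a minimizing sequence $\gamma_i$. Translate each path so that $y=0$ is the last point at which $|\langle\gamma_i\rangle|=1/2$. The sequence is bounded in $H^1$ on finite portions of the cylinder. A subsequence therefore converges weakly there, and locally uniformly in $y$ with respect to $\|\cdot\|$. By lower semicontinuity and Fatou's lemma, the limit $\gamma$ has $\mathcal A[\gamma]\le\mathcal A_0$. It has $|\langle\gamma\rangle|\ge1/2$ for $y\ge0$, with equality at $y=0$. So it approaches $\Gamma$ at $+\infty$, and its action on $y>0$ is a number $b>0$.

Suppose that $\gamma$ also approached $\Gamma$ at $-\infty$. For any $\delta>0$, there would be an interval of length $\mathcal A_0+2$ in $y<0$ on which $\gamma_i$ is within $\delta$ of $\Gamma$ for large $i$. At some point of this interval $W(\gamma_i)\le1$. From that point, join $\gamma_i$ to $\Gamma$ by a straight segment of duration $\delta$, and discard the rest of the path. The segment costs at most $C\delta$, because $W$ is bounded on bounded sets of $H^1$. The discarded part costs at least $b-o(1)$. For small $\delta$ this contradicts the definition of $\mathcal A_0$. Hence $\gamma$ starts from $\Omega$ and is a minimizer.

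Let $y_0$ be the last point at which $\gamma\in\Omega$, with $y_0=-\infty$ if there is none. Outside the closed set $\Omega$ we have $W_+=W$. For $y>y_0$, the minimizer is therefore a weak solution of Eq.~(\ref{street}), and it is smooth by elliptic regularity. Its action is finite, so it satisfies Eq.~(\ref{first}).

\textit{The path reaches $\Omega$.} Suppose that $y_0=-\infty$. By elliptic estimates, a sequence of translates of $\gamma$ toward $-\infty$ converges smoothly on compact sets. Since the action is finite, the limit is a $y$-independent solution $u\in\Omega$ with $W(u)=0$.

The function $\phi=e^{-iUx}u$ obeys $\phi''=[2(n-1)-U^2]\phi$. Consequently $n=|u|^2$ satisfies $n'''=(12n-8-4U^2)n'$. Multiplying by $n'$ and using Eq.~(\ref{axis}), we find
\[
\|n''\|^2=\left\langle(4U^2+8-12n)\,n'^2\right\rangle\le(K^2-4+C\sqrt\eta)\|n'\|^2 .
\]
Periodicity requires $\|n''\|^2\ge K^2\|n'\|^2$, so $n$ is constant for small $\eta$. The current $\im(\phi^*\phi')$ is also constant. Thus $u$ is a plane wave of wave number $K$, with $n=1+\eta K/2$. But then $2W(u)=-\eta K-\eta^2K^2/4<0$, a contradiction. Hence $y_0$ is finite, and we shift it to $y=0$.

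\textit{Reflection.} Define
\[
P(y)=\int_0^yW(\gamma)\,dy'=\frac12\int_0^y\|\partial_y\gamma\|^2dy' ,
\]
so that $\|\gamma(y)-\gamma(0)\|^2\le2yP$. Replace $\gamma$ on $[0,y]$ by the straight segment with the same ends. This does not increase the kinetic part of the action. We have $W(\gamma(0))\le0$, so the convexity noted above gives
\[
W_+\le\tau W(\gamma(y))+C\|\gamma(y)-\gamma(0)\|^2
\]
at the fraction $\tau$ of the segment. Minimality then requires
\[
P\le\tfrac12yP'+2Cy^2P .
\]
For small $y$ this implies $yP'\ge\frac32P$, so $P=O(y^{3/2})$. Therefore $\|\partial_y\gamma\|\to0$ along a sequence $y\to0^+$.

Along this sequence, the boundary term in the weak form of Eq.~(\ref{street}) vanishes. The even extension $\Psi(\cdot,y)=\gamma(|y|)$ is thus a weak solution on the whole cylinder, and hence a smooth one. It has finite energy per period by Eq.~(\ref{c3}). Its profile on the axis lies in $\Omega$, which gives Eq.~(\ref{axis}) and completes the proof.

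\section{Summary and Outlook}

We have shown that the stagnation pressure limits the vortex flux in any mirror-symmetric far wake of the GP equation. For periodic dipole streets the limit is $mv^2/2h$, and exact solutions approach it at every velocity. The limit contains no parameter of the obstacle. It restricts the slope of the empirical linear law, and it rules out the sodium value for a sustained symmetric wake.

Three questions remain. First, our results bound the frequency but do not determine it for a given beam. Second, we have proved that the limiting streets exist, but not that a fixed obstacle can generate them. Third, for asymmetric wakes we have only the sum rule~(\ref{sum}) and the conditional bound~(\ref{oblique}).

The predictions can be tested directly. Equation~(\ref{speed}) reads $U>h/2mL$ for a dipole street, and both $U$ and $L$ can be obtained from images. In a long simulation with mirror symmetry imposed, following $f_\ell$ downstream would show where an initially excessive vortex flux is lost.

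\end{document}
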